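\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pr}[1]{\mathbb{P}^{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Neg}{Neg}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\EFF}{EFF}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Undecidability for fat points in $\pr2$]{Undecidability for Hilbert functions of fat point subschemes in $\pr2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geramita, Harbourne and Migliore say that two ordered sets of points in $\pr2$ have the same configuration type if every choice of multiplicities gives two fat point subschemes with the same Hilbert function. They classified the types of at most eight points and of points on a conic. We show that, in characteristic $0$ and with infinitely near points allowed, no algorithm decides whether two configurations have the same type. This is so even when the number of points is fixed, all points but one are fixed, the coordinates lie in a fixed number field, and the blown up surfaces have the same finite list of negative curves. For distinct points we show that it is undecidable whether two tuples of disjoint finite sets $Z_0,\ldots,Z_\ell$ on the quartic $y=x^4$ give the same Hilbert functions for all the schemes $n_0Z_0+\cdots+n_\ell Z_\ell$. Both results come from exact formulas for the Hilbert functions involved.
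\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The Hilbert function of a single fat point subscheme $Z=m_1p_1+\cdots+m_rp_r$ of $\pr2$ can be found by linear algebra. The hard problem is to fix the points and understand the Hilbert functions for all multiplicities at once. For very general points this is the subject of the Segre--Harbourne--Gimigliano--Hirschowitz conjecture, whose best known consequence, Nagata's conjecture, was recently proved \cite{OAI} (see also \cite{Ito,Tev}). For arbitrary points, the paper \cite{GHM} posed it as a classification problem. Two ordered sets of points have the same \emph{configuration type} if they give the same Hilbert function for every choice of multiplicities, and one would like to be able to tell which type a given set has.

In this paper we show that, once infinitely near points are allowed, this cannot be done. For every recursively enumerable set $W\subset\N$ we construct configurations $\mathcal P_0,\mathcal P_1,\ldots$ over a number field, differing only in their last point, such that for $a\ne b$
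\[
\mathcal P_a\text{ and }\mathcal P_b\text{ have the same configuration type}
\iff a\notin W\text{ and }b\notin W
\]
(Theorem \ref{undec}). Equality of types is therefore undecidable. We prove the same for distinct points on a quartic curve, when the points are divided into a fixed number of subsets and the multiplicities are constant on each subset (Theorem \ref{quarticthm}).

The known cases point in the opposite direction. For $r\le 8$ points, or points on a conic, there are finitely many types, and the type is determined by the curves of negative self-intersection on the blow-up $X$ \cite{GHM}. Types of six possibly infinitely near points are studied in \cite{GuH}. For smooth points of an irreducible cubic $\Gamma$ there are infinitely many types, but the additional information needed is linear: it is the kernel of the restriction map from $\Cl(X)$ to the Picard group of $\Gamma$ \cite{H85} (see \cite{H97} for arbitrary anticanonical surfaces). On any smooth projective surface in characteristic $0$, Cutkosky and Srinivas \cite{CS}, completing work of Zariski \cite{Za}, showed that for an effective divisor $D$ the function $h^0(nD)$ is eventually a polynomial plus a periodic function.

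One might thus expect the real difficulty to lie in finding the negative curves. Our examples show that there is a second, independent difficulty. For the surfaces of Theorem \ref{undec}, the monoid of effective classes is freely generated by an explicit finite set of smooth rational curves, and we give a formula for the dimension of every complete linear system. The formula yields a complete classification of the configuration types in the family (Theorem \ref{classif}). However, the invariants that appear are the sets of integer solutions of one linear and two quadratic equations with algebraic coefficients, and these can encode any Diophantine equation.

Our formulas are proved by repeated residuation along a curve, as in the Horace method of Hirschowitz \cite{Hi}; compare \cite{CHT}, where residuation along lines gives exact Hilbert functions. Compactifications of the affine plane with simplicial cones of curves were studied in \cite{CPR,GM}, and Theorem \ref{classif}(a) is a statement of the same kind. The quintic in Section \ref{quartic} is the rational theta function of the curve $y=x^4$, one of the Schur polynomials of \cite{BEL}. The only deep result we use is the negative solution of Hilbert's tenth problem.

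We do not prove undecidability when the points are distinct and, at the same time, all multiplicity vectors are allowed; see Remark \ref{lastrem}. Our points are also very special, so the results say nothing about the conjectures for general points.

\section{Background}\label{bckgrnd}

We work over an algebraically closed field $k$. We write $\N=\{0,1,2,\ldots\}$ and $n_+=\max(n,0)$.

By a \emph{configuration} we mean a sequence $p_1,\ldots,p_r$, where $p_1\in\pr2$ and each $p_{i+1}$ is a point of the surface obtained by blowing up $p_1,\ldots,p_i$. Let $X$ be the last surface. Then $\Cl(X)$ has the basis $L,E_1,\ldots,E_r$, where $L$ is the pullback of a line and $E_i$ is the total transform of the $i$th exceptional curve. We use these bases to identify the class groups for different configurations of $r$ points. As in \cite{GHM}, $\EFF(X)$ is the monoid of effective classes and $\Neg(X)$ is the set of classes of prime divisors of negative self-intersection.

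For $m_i\in\N$, the Hilbert function of $Z=m_1p_1+\cdots+m_rp_r$ is
\[
h_Z(t)=\binom{t+2}{2}-h^0(X,tL-m_1E_1-\cdots-m_rE_r),\qquad t\ge0 .
\]
For distinct points of $\pr2$ this is the usual Hilbert function of the subscheme defined by $\bigcap I(p_i)^{m_i}$.

\begin{defn}[\cite{GHM,GuH}]
Configurations $p_1,\ldots,p_r$ and $p'_1,\ldots,p'_r$ have the same \emph{configuration type} if $\sum m_ip_i$ and $\sum m_ip'_i$ have the same Hilbert function for all $m_1,\ldots,m_r\in\N$.
\end{defn}

Both of our constructions lead to the following situation. Let $c=(c_1,\ldots,c_s)$ be distinct elements of $k$ and let $n\in\Z^s$. Put
\[
Q_j=\prod_{i=1}^s(\tau-c_i)^{(n_i-j)_+}\in k[\tau],\qquad N_j=\deg Q_j\qquad(j\ge 0).
\]
In $k[u,\tau]$, the ideal of polynomials with multiplicity at least $n_i$ at each point $(u,\tau)=(0,c_i)$ is
\[
\fa=\bigoplus_{j\ge0}u^jQ_j\,k[\tau].
\]
Given a finite dimensional subspace $H\subset k[u,\tau]$, let $V_j\subset k[\tau]$ be the space of coefficients of $u^j$ in those elements of $H$ which are divisible by $u^j$.

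\begin{lem}\label{horace}
Suppose there is an integer $\kappa\ge1$ such that the following hold for all $j$.
\begin{itemize}
\item[(i)] For each $v\in V_j$ there is an $f\in H$ with $f\equiv u^jv \pmod{u^{j+\kappa}}$.
\item[(ii)] If $V_j\cap(Q_j)\ne0$ and $i\ge\kappa$, then $V_{j+i}$ contains all polynomials of degree less than $N_{j+i}$.
\end{itemize}
Then $\dim (H\cap\fa)=\sum_{j\ge0}\dim \big(V_j\cap(Q_j)\big)$.
\end{lem}

\begin{proof}
Filter $H\cap\fa$ by the powers of $u$. The $j$th graded piece is a subspace of $V_j\cap(Q_j)$, and we must show that equality holds. Let $0\ne v\in V_j\cap(Q_j)$ and choose $f$ as in (i). If $f\notin\fa$, let $l$ be least such that the coefficient of $u^l$ in $f$ is not divisible by $Q_l$. Then $l\ge j+\kappa$. By (ii), we can make this coefficient divisible by $Q_l$ by subtracting from $f$ an element of $H$ divisible by $u^l$. Since $Q_l=1$ for large $l$, finitely many such steps give an element of $H\cap\fa$ with initial term $u^jv$.
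\end{proof}

The terms of this sum are easy to compute when $V_j$ is spanned by monomials. For a monic polynomial $Q$ of degree $N$ we write
\[
Q=\tau^N+q_1\tau^{N-1}+q_2\tau^{N-2}+\cdots,
\]
with $q_0=1$, and with $q_l=0$ if $l<0$ or $l>N$.

\begin{lem}\label{gaps}
Let $G$ be a finite set of positive integers, and let $V$ be spanned by the $\tau^{\delta-l}$ with $0\le l\le\delta$ and $l\notin G$. If $N>\delta$, then $V\cap(Q)=0$. If $N\le\delta$, then $V\cap(Q)$ is isomorphic to the kernel of the matrix
\[
(q_{l-i})_{l\in G,\ 0\le i\le\delta-N}.
\]
\end{lem}

\begin{proof}
The multiples of $Q$ of degree at most $\delta$ are the products $Q\cdot\sum_{i=0}^{\delta-N}r_i\tau^{\delta-N-i}$. The coefficient of $\tau^{\delta-l}$ in such a product is $\sum_iq_{l-i}r_i$.
\end{proof}

For $n\in\N^s$ we write $q_l(c,n)$ for the coefficients of $\prod(\tau-c_i)^{n_i}$. In characteristic $0$ they are related to the power sums $\pi_l=\sum_in_ic_i^l$ by Newton's identities:
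\begin{equation}\label{newton}
\sum_{l\ge0}q_lT^l=\exp\Big(-\sum_{l\ge1}\pi_lT^l/l\Big).
\end{equation}

Finally, we recall the theorem of Davis, Putnam, Robinson and Matiyasevich.

\begin{thm}[\cite{Mat}; see \cite{Da}]\label{dprm}
For every recursively enumerable set $W\subset\N$ there is a polynomial $P$ with integer coefficients such that, for $a\in\N$, we have $a\in W$ if and only if $P(a,z_1,\ldots,z_h)=0$ has a solution in integers $z_1,\ldots,z_h$.
\end{thm}

There are recursively enumerable sets, such as the halting set, for which no algorithm decides membership.

\section{Points On an Exceptional Curve}\label{family}

In this section the characteristic is arbitrary. We construct a surface $Y$ by blowing up $\pr2$ seventeen times. We then classify the configurations obtained by adding any number of distinct points on the last exceptional curve.

Let $x,y$ be coordinates on $\mathbb A^2\subset\pr2$. All blow-ups will be over the line at infinity. The prime divisors outside $\mathbb A^2$ will be called \emph{boundary curves}. For a boundary curve $C$, let $\deg_Cf$ be the order of the pole of $f$ along $C$.

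Write $T_{a,b}$ for the toric divisor along which $x$ and $y$ have poles of orders $a$ and $b$. Thus $T_{1,1}$ is the line at infinity, and $\deg_{T_{a,b}}$ is the weighted degree with weights $a$ and $b$. Blowing up the point where the line $x=0$ meets $T_{1,1}$ gives $T_{0,1}$. Blowing up $T_{0,1}\cap T_{1,1}$, then $T_{1,2}\cap T_{1,1}$, and then $T_{1,2}\cap T_{2,3}$ gives in turn $T_{1,2}$, $T_{2,3}$ and $B_0=T_{3,5}$. Put
\[
u=y/x^2,\quad z=y^3/x^5-1,\qquad\text{so that}\qquad x=(1+z)u^{-3},\quad y=(1+z)^2u^{-5}.
\]
Then $u$ and $z$ are coordinates on the toric chart $z\neq-1$, in which $B_0$ is given by $u=0$. For $i=1,\ldots,13$, blow up the origin of the coordinates $(u,z/u^{i-1})$. The new exceptional curve $B_i$ is given by $u=0$ in the coordinates $(u,z/u^i)$. Let $Y$ be the resulting surface, and put $B=B_{13}$ and $\tau=z/u^{13}$. The surface $Y$ has eighteen boundary curves: $T_{1,1}$, $T_{0,1}$, $T_{1,2}$, $T_{2,3}$ and $B_0,\ldots,B_{13}$.

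For distinct $c_1,\ldots,c_s\in k$, the points $(u,\tau)=(0,c_i)$ lie on $B$ and on no other boundary curve. Let $\mathcal P(c)$ be the configuration consisting of the seventeen centers above followed by these $s$ points. Let $X(c)$ be its blow-up, and write $\mathcal E_i=E_{17+i}$.

Since $\mathbb A^2$ has trivial class group and only constant units, the class groups of $Y$ and $X(c)$ are freely generated by their boundary curves. For $A=\sum\nu_CC\in\Cl(Y)$ we have
\[
H^0(Y,A)=\{f\in k[x,y]\mid \deg_Cf\le\nu_C\text{ for all boundary curves }C\}.
\]
Every class on $X(c)$ is uniquely of the form $D=A-\sum n_i\mathcal E_i$ with $A\in\Cl(Y)$ and $n\in\Z^s$. We will see below that $H=u^{\nu_B}H^0(Y,A)$ is contained in $k[u,\tau]$. In the notation of Section \ref{bckgrnd}, we then have $H^0(X(c),D)\cong H\cap\fa$. We write $V_j(A)$ for the spaces $V_j$ attached to $H$. They do not depend on $c$.

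\begin{thm}\label{classif}
Let $c$ and $c'$ be $s$-tuples of distinct elements of $k$.
\begin{itemize}
\item[(a)] $\Neg(X(c))$ consists of the classes of the $18+s$ boundary curves. These classes do not depend on $c$, and they freely generate $\EFF(X(c))$.
\item[(b)] For every class $D=A-\sum n_i\mathcal E_i$ we have
\[
h^0(X(c),D)=\sum_{j\ge0}\dim\big(V_j(A)\cap(Q_j)\big).
\]
\item[(c)] $\mathcal P(c)$ and $\mathcal P(c')$ have the same configuration type if and only if each of the three equations
\[
q_1=0,\qquad q_2=0,\qquad q_1^2=q_2
\]
has the same set of solutions $n\in\N^s$ for $c$ as it has for $c'$.
\end{itemize}
\end{thm}

The proof rests on two lemmas describing the spaces $V_j(A)$. Give $x$ and $y$ the weights $3$ and $5$; the word homogeneous will refer to this grading. The weights of monomials form the semigroup
\[
S=\langle3,5\rangle=\N\setminus\{1,2,4,7\}.
\]
Let $\Phi=y^3-x^5$.

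\begin{lem}\label{leading}
We have $H\subset k[u,\tau]$. The space $V_j(A)$ is spanned by those $\tau^e$ for which $H^0(Y,A)$ contains an element $\Phi^e\mu$, where $\mu$ is a monomial and $2e+\wt\mu=\nu_B-j$. Condition {\rm(i)} of Lemma \ref{horace} holds with $\kappa=13$.
\end{lem}

\begin{proof}
The action $(x,y)\mapsto(\lambda^3x,\lambda^5y)$ of $k^*$ fixes each of the seventeen centers. It therefore lifts to $Y$, where it preserves each boundary curve. Hence each space $H^0(Y,A-jB)$ is spanned by homogeneous polynomials.

Write a nonzero homogeneous polynomial as $f=\Phi^eg$ with $\Phi\nmid g$. Then $g(1,1)\neq0$, since the orbit of $(1,1)$ is dense in the irreducible curve $\Phi=0$. From $\Phi=u^{-15}z(1+z)^5$ we get
\begin{equation}\label{expansion}
f=u^{-15e-\wt g}z^e\psi(z)=u^{-2e-\wt g}\tau^e\psi(\tau u^{13}),
\end{equation}
where $\psi$ is a polynomial with $\psi(0)\ne0$. In particular,
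\begin{equation}\label{degB}
\deg_{B_i}f=(15-i)e+\wt g\qquad(0\le i\le13).
\end{equation}
Thus $H\subset k[u,\tau]$. The elements of $H$ divisible by $u^j$ come from $H^0(Y,A-jB)$. So $V_j(A)$ is spanned by the $\tau^e$ arising from homogeneous $f\in H^0(Y,A)$ with $2e+\wt g=\nu_B-j$. For such an $f$ we have
\[
u^{\nu_B}f\equiv\psi(0)u^j\tau^e\pmod{u^{j+13}},
\]
which gives (i). Finally, replacing $g$ by one of its monomials changes no $\deg_{B_i}f$ and increases no $\deg_{T_{a,b}}f$.
\end{proof}

\begin{lem}\label{lowering}
Suppose that $\tau^e\in V_j(A)$, that $0\le l\le e$ and $i\ge0$, and that $2l-i\in S$. Then $\tau^{e-l}\in V_{j+i}(A)$.
\end{lem}

\begin{proof}
Let $T=T_{a,b}$ be a toric boundary curve. Since $\deg_T\Phi=\max(5a,3b)$, every monomial $\mu$ satisfies
\begin{equation}\label{degT}
\deg_T\mu\le\frac{\wt\mu}{15}\deg_T\Phi .
\end{equation}
Choose $\Phi^e\mu\in H^0(Y,A)$ as in Lemma \ref{leading}, and let $\mu'$ be a monomial of weight $2l-i$. By \eqref{degB} and \eqref{degT}, $\deg_C\mu'\le\deg_C\Phi^l$ for every boundary curve $C$ of $Y$. Hence $\Phi^{e-l}\mu\mu'\in H^0(Y,A)$. Since $2(e-l)+\wt(\mu\mu')=\nu_B-j-i$, the result follows from Lemma \ref{leading}.
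\end{proof}

\begin{proof}[Proof of Theorem \ref{classif}]
(a) The classes of the boundary curves are clearly independent of $c$. Each has negative self-intersection: $T_{1,1}^2=-2$, and the others are exceptional.

Any other prime divisor $\Gamma$ is the closure of a curve $f=0$ in $\mathbb A^2$, so it is linearly equivalent to $\sum_C(\deg_Cf)C$. We claim that all these coefficients are nonnegative. This is clear for the $T_{a,b}$. For the $B_i$ it follows from \eqref{degB}, since by the $k^*$-action $\deg_{B_i}f$ is the maximum of its values on the homogeneous components of $f$. Now let $\nu=\deg_Bf$. By \eqref{expansion}, the restriction of $u^\nu f$ to $u=0$ is a nonzero polynomial of degree at most $\nu/2$. So $u^\nu f$ has multiplicity at most $\nu/2$ at $(0,c_i)$, and $\deg_{\mathcal E_i}f\ge\nu/2\geq 0$. This proves the claim. It follows that the boundary curves generate $\EFF(X(c))$ and that $\Gamma^2\ge0$.

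(b) By Lemmas \ref{horace} and \ref{leading}, it is enough to check condition (ii) with $\kappa=13$. Suppose $V_j(A)\cap(Q_j)\ne0$. Then $\tau^\delta\in V_j(A)$ for some $\delta\ge N_j$. Let $i\ge13$ and $0\le e<N_{j+i}$. Some multiplicity exceeds $j+i$, so $N_{j+i}\le N_j-i$. Thus $l=\delta-e>i$, and so $2l-i\in S$. Lemma \ref{lowering} gives $\tau^e\in V_{j+i}(A)$.

(c) Assume that the three solution sets agree. Suppose $V_j(A)\ne0$, and let $\delta$ be the largest degree of an element of $V_j(A)$. By Lemma \ref{lowering} with $i=0$, this space contains $\tau^{\delta-l}$ for $3\le l\le\delta$. So it has the form in Lemma \ref{gaps}, with $G\subset\{1,2\}$. Given $\delta$, $G$ and $N_j$, the dimension of $V_j(A)\cap(Q_j)$ is therefore determined by which minors of
\[
\begin{pmatrix}q_1&1&0\\ q_2&q_1&1\end{pmatrix}
\]
vanish, where the $q_l$ are the coefficients of $Q_j$. The nonconstant minors are $q_1$, $q_2$ and $q_1^2-q_2$. By (b), we get $h^0(X(c),D)=h^0(X(c'),D)$ for every class $D$.

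Conversely, assume that the types agree. We first show that $h^0(X(c),D)=h^0(X(c'),D)$ for every $D$, with no sign condition. We may assume that $D$ is effective on one of the two surfaces. The curves contracted to points of $\pr2$ have the same classes on both. If one of them meets $D$ negatively, subtracting it from $D$ changes neither dimension. This process stops, because $D$ remains effective on one surface while its degree with respect to an ample class drops. We then have $D\cdot L\ge0$ and $D\cdot E_i\ge0$ for all $i$, so the two dimensions agree by assumption.

Now apply (b) to $A-\sum n_i\mathcal E_i$ and to $(A-B)-\sum(n_i-1)\mathcal E_i$, and subtract. This shows that $\dim(V_0(A)\cap(Q_0))$ is the same for $c$ and $c'$, for all $A$ and $n$. For $\sigma\in\{0,3,5\}$ and $\delta\in\N$, let $A_{\sigma,\delta}$ be the class with coefficients
\[
\nu_{B_i}=(15-i)\delta+\sigma\quad(0\le i\le13),\qquad \nu_T=(\delta+1)\deg_T\Phi,
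\]
where $T$ runs over the other four boundary curves. Suppose $2e+\wt\mu=2\delta+\sigma$. The condition imposed on $\Phi^e\mu$ by $B_{12}$ is $e\le\delta$, and by \eqref{degB} and \eqref{degT} this implies all the other conditions. Hence $V_0(A_{\sigma,\delta})$ is spanned by the $\tau^{\delta-l}$ with $0\le l\le\delta$ and $\sigma+2l\in S$. For $n\in\N^s$ and $N=\sum n_i$, Lemma \ref{gaps} now gives the following table.
\[
\begin{array}{cccc}
\sigma&\delta&G&V_0(A_{\sigma,\delta})\cap(Q_0)\ne0\text{ exactly when}\\ \hline
5&N&\{1\}&q_1=0\\
3&N&\{2\}&q_2=0\\
0&N+1&\{1,2\}&q_1^2=q_2
\end{array}
\]
Thus the three solution sets agree.
\end{proof}

In characteristic $0$, the three equations of Theorem \ref{classif}(c) become, by \eqref{newton},
\begin{equation}\label{three}
\pi_1=0,\qquad \pi_1^2=\pi_2,\qquad \pi_1^2=-\pi_2 .
\end{equation}

\begin{example}\label{parabola}
Take $c=(1,-1)$ in characteristic $0$, so that there are nineteen points. For $n\in\N^2$ let $D=A_{3,n_1+n_2}-n_1\mathcal E_1-n_2\mathcal E_2$, which is an affine linear function of $n$. Let $B'$ be the proper transform of $B$. Then $h^0(D)-h^0(D-B')$ equals $1$ if
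\[
(n_1-n_2)^2=n_1+n_2,
\]
and equals $0$ otherwise. The nonzero solutions are the pairs of consecutive triangular numbers. There are infinitely many of them, and they lie on a parabola. So although $\EFF(X(c))$ is a free monoid, the classes for which $B'$ is a fixed component cannot be described by finitely many linear inequalities and congruences.
\end{example}

\section{Configuration Types and Hilbert's Tenth Problem}\label{types}

From now on $k$ has characteristic $0$, and we regard $\overline{\Q}$ as a subfield of $k$.

\begin{thm}\label{undec}
Let $W\subset\N$ be recursively enumerable. There are a number field $K$ and elements $\theta_0,\theta_1,c_1,\ldots,c_{s-1}\in K$ with the following property. For every $a\in\N$, the numbers $c_1,\ldots,c_{s-1},\theta_0+a\theta_1$ are distinct, and the configurations
\[
\mathcal P_a=\mathcal P(c_1,\ldots,c_{s-1},\theta_0+a\theta_1)
\]
are such that, for $a\ne b$, $\mathcal P_a$ and $\mathcal P_b$ have the same configuration type if and only if neither $a$ nor $b$ is in $W$.

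In particular, there are an integer $r$ and a number field $K$ for which no algorithm decides whether two configurations of $r$ $K$-rational points have the same type. This holds even for configurations which differ only in the last point and have the same finite set $\Neg(X)$.
\end{thm}

The idea is that a single equation $\pi_1^2=\pi_2$ over a large number field amounts to many equations over $\Q$. We first put Diophantine equations in a matching form, using Skolem's familiar reduction to degree two. For the moment, the $\theta_i$ are indeterminates.

\begin{lem}\label{dioph}
Let $W\subset\N$ be recursively enumerable. There are an integer $d$ and a subgroup $M$ of the free abelian group on the monomials $\theta_i\theta_j$ with $0\le i\le j\le d$ and $j\ge2$, having the following properties.
\begin{itemize}
\item[(a)] $\theta_2^2,\ldots,\theta_d^2\in M$.
\item[(b)] An integer $a\in\N$ is in $W$ if and only if there is a nonzero $\xi\in\Z\theta_2+\cdots+\Z\theta_d$ with
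\[
2(\theta_0+a\theta_1)\xi+\xi^2\in M .
\]
\end{itemize}
\end{lem}

\begin{proof}
Take $P$ as in Theorem \ref{dprm}, and introduce a new unknown for each step in the evaluation of $P$. This turns $P=0$ into a finite system in unknowns $x_4,\ldots,x_d$, whose equations have the forms
\[
x_l=0,\quad x_l=1,\quad x_l=a,\quad x_l=x_i,\quad x_l=x_i\pm x_j,\quad x_l=x_ix_j\ \ (i\ne j).
\]
(To square an unknown, first copy it.) Take two more unknowns $x_2$ and $x_3$. Replace each equation $x_l=1$ by $x_l=x_2$, and each equation $x_l=a$ by $x_l=ax_2$. Then add the equations
\[
x_3=x_2,\qquad x_2x_j=x_j\quad(3\le j\le d).
\]
These force $x_2\in\{0,1\}$. If $x_2=0$, all the unknowns vanish, and if $x_2=1$ we recover the previous system. So the new system has a nonzero integer solution exactly when $a\in W$.

Each equation of the new system is a homogeneous linear relation among the quantities $x_j$, $ax_j$ and $x_ix_j$ with $i\ne j$, and its coefficients are integers independent of $a$. For $\xi=\sum x_j\theta_j$, these quantities are half the coefficients of $\theta_0\theta_j$, $\theta_1\theta_j$ and $\theta_i\theta_j$ in $2(\theta_0+a\theta_1)\xi+\xi^2$. Let $M$ be the subgroup defined by imposing the same linear relations on those coefficients.
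\end{proof}

Fix such a group $M$. Let $\beta_1,\ldots,\beta_g$ consist of a basis of $M$ together with its negatives, so that $M=\N\beta_1+\cdots+\N\beta_g$. Let $\omega$ be a primitive cube root of unity. Choose algebraic numbers
\[
\theta_0,\ldots,\theta_d,\ \eta_1,\ldots,\eta_g,
\]
each of degree at least $5$ over the field generated by $\omega$ and the earlier ones. Let $K$ be the field generated by $\omega$ and all of them. Then the products
\begin{equation}\label{indep}
\prod_i\theta_i^{e_i}\prod_l\eta_l^{f_l},\qquad 0\le e_i\le4,\quad -2\le f_l\le2,
\end{equation}
are linearly independent over $\Q(\omega)$. We may thus regard $M$ as a subgroup of $K$, and we may compare coefficients in any identity involving only these products.

\begin{proof}[Proof of Theorem \ref{undec}]
Let $c_1,\ldots,c_{s-1}$ be the numbers
\[
\pm\theta_j\quad(2\le j\le d),\qquad\quad
\omega^i\eta_l+\omega^{-i}\frac{\beta_l}{6\eta_l}\quad(1\le l\le g,\ 0\le i\le 2),
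\]
and let $c_s=\theta_0+a\theta_1$. These are distinct, by the independence of \eqref{indep}. By Theorem \ref{classif}(c), we must see how the solutions $n\in\N^s$ of the equations \eqref{three} depend on $a$. Those with $n_s=0$ do not depend on $a$, so assume $n_s>0$.

Denote the other entries of $n$ by $n_j^\pm$ and $n_{l,i}$, and put
\[
\xi=\sum_j(n_j^+-n_j^-)\theta_j,\qquad
\lambda_l=\sum_in_{l,i}\omega^i,\qquad \bar\lambda_l=\sum_in_{l,i}\omega^{-i},
\]
\[
\beta=\sum_j(n_j^++n_j^-)\theta_j^2+\sum_l\frac{n_{l,0}+n_{l,1}+n_{l,2}}{3}\,\beta_l .
\]
None of these involves $a$. We have
\begin{align*}
\pi_1&=n_sc_s+\xi+\sum_l\Big(\lambda_l\eta_l+\bar\lambda_l\frac{\beta_l}{6\eta_l}\Big),\\
\pi_2&=n_sc_s^2+\beta+\sum_l\Big(\bar\lambda_l\eta_l^2+\lambda_l\frac{\beta_l^2}{36\eta_l^2}\Big).
\end{align*}
Only the products \eqref{indep} occur in $\pi_1$, $\pi_1^2$ and $\pi_2$. The coefficient of $\theta_0$ in $\pi_1$ is $n_s$, so $\pi_1\ne0$.

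Suppose $\pi_1^2=\pm\pi_2$. Comparing coefficients of $\theta_0\eta_l$ gives $2n_s\lambda_l=0$. Hence $n_{l,0}=n_{l,1}=n_{l,2}$ for every $l$. It follows that $\bar\lambda_l=0$ and, by Lemma \ref{dioph}(a), that $\beta\in M$. The equation now reads
\[
(n_sc_s+\xi)^2=\pm(n_sc_s^2+\beta).
\]
Comparing coefficients of $\theta_0^2$ gives $n_s^2=\pm n_s$, so the sign is $+$ and $n_s=1$.

Thus the first and third equations of \eqref{three} have no solutions with $n_s>0$. The solutions of the second with $n_s>0$ are exactly the $n$ such that
\begin{equation}\label{solutions}
n_s=1,\qquad \lambda_1=\cdots=\lambda_g=0,\qquad \beta=2(\theta_0+a\theta_1)\xi+\xi^2 .
\end{equation}

If $a\notin W$, then by Lemma \ref{dioph}(b) the last condition in \eqref{solutions} may be replaced by $\xi=\beta=0$, which does not involve $a$. So all the $\mathcal P_a$ with $a\notin W$ have the same type.

If $a\in W$, choose $\xi\ne0$ as in Lemma \ref{dioph}(b), and choose $n_j^\pm\in\N$ giving this $\xi$. Since the $\beta_l$ generate $M$ as a monoid, we can then choose $n_{l,0}=n_{l,1}=n_{l,2}\in\N$ so that \eqref{solutions} holds. For this $n$, \eqref{solutions} fails when $a$ is replaced by any $b\ne a$, because $(a-b)\theta_1\xi\ne0$. So $\mathcal P_a$ and $\mathcal P_b$ have different types.

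For the last assertion, take a set $W$ for which membership is undecidable, and fix $b\notin W$. An algorithm comparing the types of $\mathcal P_a$ and $\mathcal P_b$ would decide whether $a\in W$. The statement about negative curves is Theorem \ref{classif}(a).
\end{proof}

\begin{rem}
When two configurations over $\overline\Q$ have different types, a search through all multiplicities and degrees will eventually show it. So Theorem \ref{undec} implies that no computable function of the coordinates bounds how far this search has to go. The proof also shows that $a\notin W$ if and only if $\mathcal P_a$ has the type obtained by taking $c_s$ transcendental over $K$. Indeed, for such a $c_s$, the only solutions of \eqref{three} with $n_s>0$ are those of the second equation with $n_s=1$, all $\lambda_l=0$ and $\xi=\beta=0$. Thus, for a fixed curve on a fixed rational surface, it is undecidable whether blowing up a given point of the curve gives the same function $h^0$ as blowing up a generic point of the curve.
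\end{rem}

\section{The Case of Distinct Points on a Quartic}\label{quartic}

We now turn to distinct points of $\pr2$. Call two tuples $(Z_0,\ldots,Z_\ell)$ and $(Z_0',\ldots,Z_\ell')$, each consisting of disjoint finite sets, \emph{equivalent} if $\sum n_iZ_i$ and $\sum n_iZ_i'$ have the same Hilbert function for all $n_0,\ldots,n_\ell\in\N$. The ideal of $\sum n_iZ_i$ is the intersection of symbolic powers
\[
I(Z_0)^{(n_0)}\cap\cdots\cap I(Z_\ell)^{(n_\ell)}.
\]
When all the sets are single points, the equivalence classes are the configuration types. When there is only one set, they are the uniform configuration types of \cite{GHM}. Let $\Gamma\subset\mathbb A^2\subset\pr2$ be the curve $y=x^4$.

\begin{thm}\label{quarticthm}
Let $W\subset\N$ be recursively enumerable. There are disjoint sets $Z_1,\ldots,Z_\ell\subset\Gamma(\overline\Q)$ of $24$ points each, and an algorithm which produces from each $a\in\N$ a set $Z_0(a)\subset\Gamma(\overline\Q)$ of $22$ further points, with the following property. For $a\ne b$, the tuples
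\[
(Z_0(a),Z_1,\ldots,Z_\ell)\qquad\text{and}\qquad(Z_0(b),Z_1,\ldots,Z_\ell)
\]
are equivalent if and only if neither $a$ nor $b$ is in $W$. In particular, equivalence of tuples of finite subsets of $\Gamma(\overline\Q)$ is undecidable.
\end{thm}

Again we begin with an exact formula. Put $u=y-x^4$ and $\tau=x$, so that $k[x,y]=k[u,\tau]$ and $\Gamma$ is given by $u=0$. A fat point subscheme supported on $\Gamma$ determines polynomials $Q_j$ as in Section \ref{bckgrnd}. For $t\ge0$, let $U_t$ be spanned by the $\tau^{4t-l}$ with $0\le l\le4t$ and $l\notin\{1,2,5\}$. For $t<0$, let $U_t=0$.

\begin{prop}\label{quarticformula}
Let $Z_0,\ldots,Z_\ell\subset\Gamma$ be disjoint sets of at least $21$ points each, and let $Z=\sum n_iZ_i$. Then for all $t\geq0$,
\[
\dim I(Z)_t=\sum_{j\ge0}\dim\big(U_{t-4j}\cap(Q_j)\big).
\]
\end{prop}

\begin{proof}
Let $H$ be the space of polynomials in $x$ and $y$ of degree at most $t$. Its restriction to $\Gamma$ is spanned by the $\tau^{4t-l}$ with $l=3e+4f$, where $e,f\in\N$ and $e+f\le t$. Every $l\in\N\setminus\{1,2,5\}$ can be written as $3e+4f$ with $e\le3$, and then $l\le4t$ implies $e+f\le t$. So the restriction is $U_t$. Since $u$ has degree $4$, it follows that $V_j=U_{t-4j}$.

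We apply Lemma \ref{horace} with $\kappa=1$, for which (i) is automatic. Suppose $V_j\cap(Q_j)\ne0$, so that $N_j\le4(t-4j)$. Let $i\ge1$ with $N_{j+i}>0$. At least $21$ points have multiplicity greater than $j+i$, so
\[
N_{j+i}\le N_j-21i\le4\big(t-4(j+i)\big)-5 .
\]
Therefore $V_{j+i}$ contains all polynomials of degree less than $N_{j+i}$, which is (ii).
\end{proof}

\begin{lem}\label{theta}
Let $Q$ be monic of degree $N\le4t$. Assume that the power sums of its roots satisfy $\pi_3=\pi_4=0$, and put
\[
\Theta=\pi_1^5-5\pi_1\pi_2^2+4\pi_5 .
\]
If $\Theta\ne0$, then $\dim(U_t\cap(Q))=(4t-N-2)_+$. If $\Theta=0$ and $4t=N+2$, then $U_t\cap(Q)\ne0$.
\end{lem}

\begin{proof}
By Lemma \ref{gaps}, $U_t\cap(Q)$ is isomorphic to the kernel of the matrix formed by the first $4t-N+1$ columns of
\begin{equation}\label{matrix}
\begin{pmatrix}
q_1&1&0&0&0&0&0&\cdots\\
q_2&q_1&1&0&0&0&0&\cdots\\
q_5&q_4&q_3&q_2&q_1&1&0&\cdots
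\end{pmatrix}.
\end{equation}
It suffices to show that the first three columns have determinant $-\Theta/20$. Put $e=-\pi_1$ and $f=-\pi_2/2$. By \eqref{newton},
\[
q_1=e,\qquad q_2=\frac{e^2}2+f,\qquad q_3=\frac{e^3}6+ef,\qquad q_4=\frac{e^4}{24}+\frac{e^2f}2+\frac{f^2}2,
\]
\[
q_5=\frac{e^5}{120}+\frac{e^3f}6+\frac{ef^2}2-\frac{\pi_5}5 .
\]
The determinant is
\[
q_1^2q_3-q_1q_4-q_2q_3+q_5=\frac{e^5}{20}-ef^2-\frac{\pi_5}{5}=-\frac{\Theta}{20}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{quarticthm}]
We keep the group $M$ and the numbers $\theta_j$ and $\beta_l$ of Section \ref{types}, and we write $\gamma=\theta_0+a\theta_1$. Choose sets whose $\tau$-coordinates have the following power sums. There is one set for each sign and each $j$ with $2\le j\le d$, and one set for each $l$ with $1\le l\le g$.
\[
\begin{array}{lcl}
\text{Set}&\text{Size}&(\pi_1,\pi_2,\pi_3,\pi_4,\pi_5)\\ \hline
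Z_0(a)&22&\big(1,\ \gamma,\ 0,\ 0,\ (5\gamma^2-1)/4\big)\\
Z_1,\ldots,Z_{2d-2}&24&(0,\ \pm\theta_j,\ 0,\ 0,\ 0)\\
Z_{2d-1},\ldots,Z_\ell&24&(0,\ 0,\ 0,\ 0,\ 5\beta_l/4)
\end{array}
\]
Such sets can be found effectively. By \eqref{newton}, the five power sums prescribe the coefficients $q_1,\ldots,q_5$ of a monic polynomial of the required degree. Set the remaining coefficients equal to zero, except for the constant term. For all but finitely many integer values of the constant term, the roots are distinct and avoid any given finite set. We choose $Z_1,\ldots,Z_\ell$ in this way once and for all, and then choose $Z_0(a)$.

Let $n\in\N^{\ell+1}$, and let $Q$ be the polynomial $Q_0$ of $n_0Z_0(a)+\sum_{i>0} n_iZ_i$. Its degree does not depend on $a$. Its power sums are
\[
\pi_1=n_0,\qquad\pi_2=n_0\gamma+\xi,\qquad\pi_3=\pi_4=0,\qquad4\pi_5=n_0(5\gamma^2-1)+5\beta,
\]
where $\xi\in\Z\theta_2+\cdots+\Z\theta_d$ and $\beta\in M$ depend only on $n_1,\ldots,n_\ell$. Every such pair $(\xi,\beta)$ occurs. We get
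\[
\Theta=(n_0^5-n_0)+5\big(n_0\gamma^2+\beta-n_0(n_0\gamma+\xi)^2\big).
\]
The first term is rational and the second is a quadratic form in the $\theta_j$. So if $n_0>0$, the independence of \eqref{indep} shows that
\begin{equation}\label{thetazero}
\Theta=0\iff n_0=1\ \text{ and }\ \beta=2\gamma\xi+\xi^2 .
\end{equation}

We claim that, for fixed $n$ and $t$, the dimension of $U_t\cap(Q)$ is the same for all $a\notin W$. This is clear if $n_0=0$. If $n_0>0$ and $a\notin W$, then by \eqref{thetazero} and Lemma \ref{dioph}(b) we have $\Theta\ne0$ unless $n_0=1$ and $\xi=\beta=0$. Outside that case the claim follows from Lemma \ref{theta}. In that case each of $q_1,\ldots,q_5$ is a fixed polynomial in $\gamma$ with rational coefficients, and $q_l$ has degree at most $l/2$. Every minor of \eqref{matrix} is therefore a fixed rational polynomial in $\gamma$ of degree at most $(1+2+5)/2=4$. Since $1,\gamma,\ldots,\gamma^4$ are linearly independent over $\Q$, whether such a minor vanishes does not depend on $a$. This proves the claim.

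Each term in Proposition \ref{quarticformula} is of the kind just considered, with the $n_i$ replaced by $(n_i-j)_+$. Hence all the tuples with $a\notin W$ are equivalent.

Now let $a\in W$ and $b\ne a$. By Lemma \ref{dioph}(b), we can choose $n$ with $n_0=1$, $\xi\ne0$ and $\beta=2\gamma\xi+\xi^2$. By \eqref{thetazero}, $\Theta$ vanishes for $a$ but not for $b$. The degree of $Q$ is $N=22+24\sum_{i>0}n_i$, so $t=(N+2)/4$ is an integer. By Lemma \ref{theta}, the term $j=0$ in Proposition \ref{quarticformula} is positive for $a$ and zero for $b$. The terms with $j\ge1$ do not involve $Z_0$, since $n_0=1$. So the two Hilbert functions differ in degree $t$.
\end{proof}

\begin{rem}\label{lastrem}
We do not know whether equality of configuration types is undecidable for distinct points with no restriction on the multiplicities. The sets in Theorem \ref{quarticthm} have different configuration types when $a\in W$. To show that the types agree when $a,b\notin W$, however, one would have to compare the Hilbert functions for all unequal multiplicities on the sets $Z_i$, and Proposition \ref{quarticformula} does not do this. The seventeen infinitely near points of Section \ref{family} are what allow us to compute $h^0$ for every divisor class.
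\end{rem}

\end{document}
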